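\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{tw}{Theorem}[section]
\newtheorem{lm}[tw]{Lemma}
\newtheorem{wn}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newtheorem{prz}[tw]{Example}
\numberwithin{equation}{section}

\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\BX}{\mathbb X}
\newcommand{\BB}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\1}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Semilinear systems with measure data and right Markov processes:
when compactness is needed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study systems $-Au=F(x,u)+\mu$, where $A$ generates a right Markov
process, $\mu$ is smooth, and $F$ is continuous in $u$ and satisfies a
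sign condition. We show that a solution exists whenever the resolvent is
order compact on $L^1$, even for countably many unknowns. This removes
Meyer's hypothesis (L) from a theorem of Klimsiak, as he expected to be
possible. For one equation no condition on the process is needed. For two
equations this is false: if $\varphi$ is a nonconstant Bernstein function
and $A=-\varphi(-\Delta)$ is transient, then all such systems are solvable
if and only if $\varphi$ is unbounded. Finally, for irreducible transient
symmetric processes and for killed ergodic processes, order compactness is
equivalent to the solvability of all countable systems.
\end{abstract}

\section{Introduction}

Let $\BX$ be a right Markov process on a Radon metrizable space $E$, with
generator $A$ and an excessive measure $m$. We are concerned with the
solvability of the system
\begin{equation}\label{sys}
-Au=F(x,u)+\mu
\end{equation}
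in $N$ unknown functions. The components of $\mu$ are smooth measures with
finite potentials. The map $F$ is continuous in $u$ and may grow
arbitrarily fast. Its only structural property is
\begin{equation}\label{sign}
\langle F(x,y),y\rangle\le G(x)|y|,
\end{equation}
where $G\ge0$ has finite potential. Solutions are understood in the
probabilistic sense of \cite{K}; see Section \ref{s3}.

For $N=1$ and Dirichlet operators, \eqref{sys} was solved in \cite{KR1}
when $F$ is nonincreasing. Scalar equations with a sign condition and a
symmetric form were treated in \cite{KR2,K2} under further assumptions on
the form (in \cite{K2}, the existence of a Green function). Systems for the
Laplacian were studied in \cite{K1}. The closest work is Klimsiak's paper
\cite{K}, which introduces a compactness property of $(\BX,m)$ and shows
that it amounts to order compactness of the resolvent on $L^1(E;m)$. It is
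proved there that \eqref{sys} is solvable for finite $N$ and transient
$\BX$ in two cases: when $\BX$ comes from a regular semi-Dirichlet form and
has the compactness property, and when $\BX$ satisfies Meyer's absolute
continuity hypothesis (L). The introduction of \cite{K} expresses the
belief that order compactness alone should suffice. Related existence
results also rest on hypotheses of this kind: domination of transition laws
for multidimensional Markovian BSDEs with continuous coefficients
\cite{HLP,HSW}, and a compact resolvent for sublinear equations \cite{K3}.

In Section \ref{s3} we confirm that belief and go further. For an arbitrary
right process, transient or not,
\[
\text{\eqref{sys} is solvable if the resolvent is order compact and }
N\le\infty,\text{ or if }N=1.
\]
Here $N=\infty$ means that $u$ takes values in $\ell^2$. We do not localize
on finely open sets as in \cite{K}. Instead we kill the process once, at an
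unbounded rate adapted to $F$. This turns \eqref{sys} into a single
integral equation with an order bounded nonlinearity, and all compactness
arguments take place almost everywhere. For $N=1$ we solve this equation by
the monotone approximation of Lepeltier and San Mart\'{\i}n \cite{LSM}.

One would then like to drop compactness for every $N$. In Section \ref{s4}
we show that this is impossible for $N=2$, even for a convolution operator
$J*u-u$, for $\mu=0$, and for $F$ Lipschitz in $u$. It follows that for a
nonconstant Bernstein function $\varphi$ with $A=-\varphi(-\Delta)$
transient, and for each $N\ge2$,
\[
\text{all systems \eqref{sys} are solvable iff $\varphi$ is unbounded.}
\]

Section \ref{s5} contains a general converse. If $\BX$ is symmetric,
transient and irreducible, or is an ergodic process killed at a constant
rate, then
\[
\text{all systems \eqref{sys} with $N=\infty$ are solvable iff the
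resolvent is order compact.}
\]
For these processes, order compactness is therefore exactly the hypothesis
needed for a theorem valid for any number of unknowns. Infinitely many
unknowns are necessary here: in Example \ref{ex3} the resolvent is not
order compact, yet all finite systems are solvable. We do not have a
criterion for a general process and a fixed $2\le N<\infty$.

The nonexistence results appear to be new, but several ideas behind them
are not. Measurable fixed points can fail to exist for random dynamical
systems \cite{OO} and for stochastic games \cite{LM}. As in \cite{LM}, the
construction of Section \ref{s4} uses a nonconvex set of pointwise
solutions from which small perturbations select different points. Lemma
\ref{case1} combines a Tsirelson-type chain of signs \cite{Ts}, in the
spirit of \cite{OO}, with asymptotically invariant sets \cite{JS}. Lemma
\ref{case2} adapts Klee's use of a closed ray to build maps without fixed
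points \cite{Kl}. Example \ref{ex3} is a purification argument in the
manner of \cite{Sch}.

Section \ref{s6} gives applications, including a process that is covered by
our existence theorem and by neither theorem of \cite{K}.

\section{Compactness property}\label{s2}

\subsection{Right Markov processes}

Throughout, $\BX=(X_t,P_x)$ is a right process on $E$ with Borel transition
function and lifetime $\zeta$. All functions vanish at the cemetery. We
write
\[
R_\alpha f(x)=E_x\int_0^\infty e^{-\alpha t}f(X_t)\,dt,\qquad R=R_0.
\]
Of the $\sigma$-finite measure $m$ we require only that it be equivalent to
a $1$-excessive measure. This holds for excessive measures. It also holds
for the underlying measure of a regular semi-Dirichlet form, which is
equivalent to $\nu R_1$ for any finite $\nu\sim m$. ``A.e.'' refers to $m$,
and ``q.e.'' means outside an $m$-polar set. We use the following standard
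facts (see \cite{BG,Sh} and \cite[(6.12)]{GS}).
\begin{enumerate}[(i)]
\item Each $m$-polar set lies in a Borel $m$-polar set with absorbing
complement. A nearly Borel function agrees q.e.\ with a Borel one.
\item If $m(D)=0$, then $R\1_D=0$ q.e. An a.e.\ inequality between finely
continuous functions holds q.e.
\item Excessive functions of $\BX$, and of its subprocess killed by a finite
continuous additive functional, are nearly Borel and a.s.\ right continuous
along the paths of $X$.
\end{enumerate}

\begin{df}
The pair $(\BX,m)$ has the \emph{compactness property} (C) if every
sequence of Borel functions $0\le f_n\le1$ has a subsequence along which
$R_1f_n$ converges a.e.
\end{df}

By the resolvent equation, $R_1$ may be replaced by any $R_\alpha$ with
$\alpha>0$. So (C) is the compactness property of $(\BX,\BB_1,m)$ in the
terminology of \cite{K}. It is implied by (L). For excessive $m$, it holds
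iff $R_1$ maps order intervals of $L^1(E;m)$ to relatively compact sets
\cite[Sections 2 and 4]{K}.

\subsection{Killing at an unbounded rate}

Let $q\ge1$ be a finite Borel function on $E$ such that
$\int_0^tq(X_r)\,dr<\infty$ for all $t$, $P_x$-a.s.\ for every $x$. For
$\lambda\ge1$ put
\[
e_t=\exp\Big(-\int_0^tq(X_r)\,dr\Big),\qquad
S_\lambda f(x)=E_x\int_0^\infty e_t^\lambda\,q(X_t)f(X_t)\,dt,\qquad S=S_1.
\]
Then $Sv\le v$ for every excessive $v$, in particular for $v=1$. The Markov
property gives
\begin{align}
S&=S_\lambda+(\lambda-1)S_\lambda S=S_\lambda+(\lambda-1)SS_\lambda,
\label{res}\\
R_1f&=S(f/q)+S\big((1-1/q)R_1f\big)\quad\text{for bounded }f.\label{duh}
\end{align}

\begin{lm}\label{comp}
Assume {\rm(C)}. Let $w\ge0$ be a finite Borel function with $Sw<\infty$.
If $|f_n|\le w$, then $\{Sf_n\}$ has an a.e.\ convergent subsequence.
\end{lm}

\begin{proof}
Let $E_k=\{q+w\le k\}$ and $f_n^k=q\1_{E_k}f_n$, so that $|f^k_n|\le k^2$.
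By (C) and a diagonal argument, we may assume that $R_1f_n^k$ converges
a.e.\ as $n\to\infty$, for every $k$. By \eqref{duh},
\[
S(\1_{E_k}f_n)=R_1f_n^k-S\big((1-1/q)R_1f_n^k\big).
\]
This converges a.e.\ by (ii) and dominated convergence. Finally,
$|Sf_n-S(\1_{E_k}f_n)|\le S(w\1_{E\setminus E_k})$, and the right side
tends to $0$ pointwise as $k\to\infty$.
\end{proof}

\section{Systems with measure data and right Markov processes}\label{s3}

Let $\BH=\BR^N$ if $N<\infty$, and $\BH=\ell^2$ if $N=\infty$. Let
$F=(f_i):E\times\BH\to\BH$ be Borel, and let $\mu=(\mu_i)$ consist of
signed smooth measures. A positive smooth measure $\nu$ corresponds to an
additive functional $A^\nu$ (see \cite{FG,K}). We use only that $A^\nu$ is
additive, nondecreasing, right continuous, zero at time $0$ and constant
after $\zeta$. Put
\[
A^{\mu_i}=A^{\mu_i^+}-A^{\mu_i^-},\qquad A^\mu=(A^{\mu_i}),\qquad
V=\sum_iA^{|\mu_i|}.
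\]
A function $f$ is \emph{quasi-integrable} if, for q.e.\ $x$, we have
$P_x$-a.s.\ $\int_0^t|f(X_r)|\,dr<\infty$ for all $t$. Our hypotheses are
the following. For finite $N$ they are those of \cite{K}.
\begin{enumerate}
\item[(H1)] $E_xV_\infty<\infty$ for q.e.\ $x$.
\item[(H2)] $\sup_{|y|\le r}|F(\cdot,y)|$ is quasi-integrable for each $r$.
\item[(H3)] $f_i(x,y_n)\to f_i(x,y)$ for all $x$ and $i$, whenever
$y_n\to y$ weakly in $\BH$.
\item[(H4)] \eqref{sign} holds for all $x,y$, with a Borel $G\ge0$ such that
$RG<\infty$ q.e.
\end{enumerate}

\begin{df}
A Borel map $u:E\to\BH$ is a \emph{solution} of \eqref{sys} if, for every
$i$, the function $f_i(\cdot,u)$ is quasi-integrable and the following hold
under $P_x$ for q.e.\ $x$:
\begin{enumerate}[(a)]
\item $u_i(X)$ is right continuous, is of class (D), and tends to $0$ a.s.\
as $t\to\infty$;
\item $u_i(X_t)-u_i(X_0)+\int_0^tf_i(X_r,u(X_r))\,dr+A^{\mu_i}_t$ is a
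local martingale.
\end{enumerate}
\end{df}

The process in (b) is additive, so for finite $N$ this is the notion of
solution used in \cite{K}.

Assume (H1)--(H4) and set
\[
v(x)=RG(x)+E_xV_\infty.
\]
By (i), after deleting an $m$-polar set we may suppose that the hypotheses
hold at every point and that $v$ is finite and Borel. The function $v$ is
excessive, and
\begin{equation}\label{mart}
v(X_t)+\int_0^tG(X_r)\,dr+V_t
\end{equation}
is a martingale, closed by $\int_0^\infty G(X_r)\,dr+V_\infty$. Hence $v(X)$
is of class (D), has bounded paths and tends to $0$.

Let $\Phi(x)=\sup_{|y|\le v(x)}|F(x,y)|$. This function is Borel, because
$|F(x,\cdot)|$ is lower semicontinuous. Since $v(X)$ has bounded paths, (H2)
gives $\int_0^t\Phi(X_r)\,dr<\infty$ a.s. In particular $\{\Phi=\infty\}$ has
potential zero. Setting $F=0$ there changes neither the hypotheses nor the
solutions, so we may assume that $\Phi$ is finite.

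We use the notation of Section \ref{s2} with $q=1+\Phi$. Let $\Pi_x$ be the
radial projection of $\BH$ onto the ball $\{|y|\le v(x)\}$, and put
\[
H(x,y)=\Pi_xy+\frac{F(x,\Pi_xy)}{q(x)},\qquad
h(x)=E_x\int_0^\infty e_t\,dA^\mu_t,\qquad w=1+v.
\]
Then $|H|\le w$, $Sw\le w$ and $|h|\le v$. By (i) we may take $h$ to be
Borel. We shall solve
\begin{equation}\label{ham}
u=SH(\cdot,u)+h\quad\text{a.e.}
\end{equation}

\begin{lm}\label{red}
Let a Borel map $u$ satisfy \eqref{ham}.
\begin{enumerate}[\rm(1)]
\item If $N<\infty$, then $|u|\le v$ a.e.
\item If $|u|\le v$ a.e., then $u$ has a version which solves \eqref{sys}
and satisfies $|u|\le v$ q.e.
\end{enumerate}
\end{lm}

\begin{proof}
Replace $u$ by the right side of \eqref{ham}. Then $|u|\le1+2v$, and by (ii)
the equation holds q.e. Each $u_i$ is a difference of finite excessive
functions of the subprocess killed by $e_t$. Hence $Y=u(X)$ has right
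continuous coordinates. By the Markov property, for q.e.\ $x$ the
coordinates of
\[
e_tY_t+\int_0^te_rq(X_r)H(X_r,Y_r)\,dr+\int_0^te_r\,dA^\mu_r
\]
are $P_x$-martingales. Since $e_t>0$, integration by parts shows that the
coordinates of
\begin{equation}\label{loc}
Y_t-Y_0+\int_0^tb(X_r)\,dr+A^\mu_t,\qquad
\text{where }b=F(\cdot,\Pi u)+q(\Pi u-u),
\end{equation}
are local martingales.

(2) Applying (ii) to finitely many coordinates at a time, we get $|u|\le v$
q.e. So $b=F(\cdot,u)$ along the paths, and \eqref{loc} is condition (b).
The other conditions follow from $|u|\le v$ and $|F(\cdot,u)|\le\Phi$.

(1) Let $\phi_\varepsilon(y)=(\varepsilon^2+|y|^2)^{1/2}$ and
$\kappa_\varepsilon=|u|/\phi_\varepsilon(u)$. Where $u\ne0$, (H4) gives
$\langle u,F(\cdot,\Pi u)\rangle\le G|u|$. At points with $v=0$ this follows
by letting $y\to0$ along the ray through $u$ in \eqref{sign}. As $q\ge1$, we
obtain
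\[
\langle\nabla\phi_\varepsilon(u),b\rangle\le G-\kappa_\varepsilon(|u|-v)^+.
\]
Put $D=(|u|-v)(X)$. Apply It\^o's formula to the convex function
$\phi_\varepsilon$, use $|\nabla\phi_\varepsilon|\le1$ and
$|dA^\mu|\le dV$, and subtract the martingale \eqref{mart}. This shows that
\[
\phi_\varepsilon(Y_t)-v(X_t)-\int_0^t\kappa_\varepsilon(X_r)D_r^+\,dr
\]
is the sum of a local martingale and a nondecreasing process. The first two
terms are of class (D). We localize, take expectations, remove the
localization and let $\varepsilon\downarrow0$. For $d(t)=E_xD_t^+$ this
gives
\[
d(t)\ge D_0+\int_0^td(r)\,dr.
\]
If $D_0>0$, then $d(t)\ge D_0(1+t)$. But $d(t)\le1+E_xv(X_t)\le1+v(x)$.
Hence $D_0\le0$ for q.e.\ starting point $x$.
\end{proof}

\begin{tw}\label{main}
Assume {\rm(H1)--(H4)}. If $(\BX,m)$ has property {\rm(C)} and
$1\le N\le\infty$, or if $N=1$, then \eqref{sys} has a solution. It can be
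chosen so that $|u(x)|\le RG(x)+E_xV_\infty$ q.e.
\end{tw}

\begin{proof}
Step 1. Suppose that (C) holds and $N<\infty$. Choose $\rho>0$ with
$\int\rho w\,dm<\infty$. The map $u\mapsto SH(\cdot,u)+h$ sends the closed
convex set $\{|u|\le1+2v\}\subset L^1(E;\rho\cdot m)^N$ into itself. It is
continuous by (H3) and dominated convergence. Its range is relatively
compact by Lemma \ref{comp}. Schauder's theorem gives a solution of
\eqref{ham}, and Lemma \ref{red} applies.

Step 2. Suppose that (C) holds and $N=\infty$. Keep the first $n$ equations
and set the other unknowns equal to $0$. Step 1 and Lemma \ref{red}(1) apply
to this finite system with the same $G,V,v,q$, since these objects were used
only as upper bounds. We obtain maps $u^n$ such that, a.e.,
\[
|u^n|\le v,\qquad
u^n_i=S\big(u_i^n+f_i(\cdot,u^n)/q\big)+h_i\quad(i\le n).
\]
By Lemma \ref{comp} and a diagonal argument, we may assume that
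$u_i^n\to u_i$ a.e.\ for every $i$. Then $|u|\le v$ and $u^n(x)\to u(x)$
weakly, for a.e.\ $x$. By (H3) and dominated convergence, $u$ satisfies
\eqref{ham}. Now apply Lemma \ref{red}(2).

Step 3. Suppose that $N=1$. For $n\ge1$ put
\[
H_n(x,s)=\inf_{s'\in\mathbb Q}\big\{H(x,s'+h(x))+n|s-s'|\big\}.
\]
These functions are $n$-Lipschitz in $s$, increase with $n$, and satisfy
$|H_n|\le w$. Moreover $H_n(x,s_n)\to H(x,s+h(x))$ whenever $s_n\to s$. On
Borel functions $z$ with $|z|\le Sw$, define
\[
\Gamma_nz=S_{n+1}\big(H_n(\cdot,z)+nz\big).
\]
The map $\Gamma_n$ preserves order and pointwise limits of sequences. By
\eqref{res}, $|\Gamma_nz|\le S_{n+1}(w+nSw)=Sw$. Also by \eqref{res},
$\Gamma_nz=z$ implies $z=SH_n(\cdot,z)$.

Let $z_0=-Sw$, so that $z_0\le\Gamma_1z_0$. If
$z_{n-1}\le\Gamma_nz_{n-1}$, then the iterates $\Gamma_n^kz_{n-1}$ increase
to a fixed point $z_n\ge z_{n-1}$ of $\Gamma_n$. By \eqref{res},
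\[
z_n=SH_n(\cdot,z_n)=S_{n+2}\big(H_n(\cdot,z_n)+(n+1)z_n\big)
\le\Gamma_{n+1}z_n,
\]
so the induction continues. Let $z=\lim z_n$. By dominated convergence,
$u=z+h$ satisfies \eqref{ham}, and Lemma \ref{red} applies.
\end{proof}

\section{Systems with convolution operators}\label{s4}

In this section $E=\BR^d$, $m$ is the Lebesgue measure and $B=[0,1)^d$. Let
$J\in L^1(\BR^d)$ satisfy $J\ge0$, $0<\int J\le1$ and $\hat J\ge0$. A
centred Gaussian density is an example. Put $Ku=J*u$, and let $\BX$ be the
(possibly killed) compound Poisson process with generator $A=K-I$. We assume
that $\BX$ is transient, so that $R\1_B$ is bounded.

\begin{tw}\label{two}
There is a Borel map $F:\BR^d\times\BR^2\to\BR^2$, Lipschitz in $y$
uniformly in $x$, such that $|F(x,y)+y|\le10\cdot\1_B(x)$ and the system
$-Au=F(x,u)$ has no solution.
\end{tw}

Such an $F$ satisfies (H2)--(H4) with $G=10\cdot\1_B$.

\begin{proof}
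Step 1. Identify $\BR^2$ with $\BC$, and let $T(s)=(-1)\vee(s\wedge1)$. Put
\[
\sigma(y)=T(\re y)+i(1-|\re y|)^+,\qquad Z(y)=y-\sigma(y).
\]
The map $Z$ collapses to $0$ an arc that joins $-1$ to $1$ and avoids the
origin. We have
\begin{equation}\label{sig}
|\sigma|\le1,\qquad Z(0)\ne0,\qquad
\sigma(y)=\sgn\re Z(y)\ \text{ if }\re Z(y)\neq0.
\end{equation}
Fix a Lipschitz function $\chi:[0,\infty)\to[0,1]$ that equals $1$ on
$[1,2]$ and vanishes outside $(1/2,4)$. Given Borel functions
$\vartheta_n:B\to[0,2\pi]$, set
\[
\vartheta(x,r)=\sum_{n\ge0}\chi(2^nr)\vartheta_n(x),\qquad
\Theta_x(z)=e^{i\vartheta(x,|z|)}z.
\]
The map $\Theta_x$ is a bijection of $\BC$ that preserves the modulus and is
the identity for $|z|\ge4$. At most three terms of the sum are nonzero, so
$r|\partial_r\vartheta|$ is bounded. Hence $\Theta_x$ and $\Theta_x^{-1}$
are Lipschitz with a constant $L$ that depends only on $\chi$. Define
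\[
F(x,y)=y-\Theta_x^{-1}(2Z(y))\quad(x\in B),\qquad
F(x,y)=-y\quad(x\notin B).
\]
Then $F$ is uniformly Lipschitz in $y$. On $B$ we have
$|F+y|\le2|\sigma|+|2Z-\Theta_x^{-1}(2Z)|\le10$.

Step 2. We choose the functions $\vartheta_n$. The family
$\mathcal C=\{Ku:\|u\|_\infty\le2\}$ is uniformly equicontinuous. Let
$\omega(k)$ be the supremum of the oscillations of its members on dyadic
cubes of side $2^{-k}$. Then $\omega(k)\to0$, and there are numbers
$\eta_n>0$ such that
\[
c\in\mathcal C,\quad\sup_B|c|>2^{-n}\quad\Longrightarrow\quad
\int_B|c|^2\,dx\ge\eta_n.
\]
Choose $k_0<k_1<\dots$ with $(1+2L)\omega(k_n)<\eta_n/2$. Choose pairwise
disjoint infinite sets $I_n\subset\{k_n+1,k_n+2,\dots\}$. Let
$\vartheta_n(x)/2\pi$ be the number whose successive binary digits are the
digits of $x_1$ in the positions belonging to $I_n$.

Let $Q\subset B$ be a dyadic cube of side $2^{-k_n}$, with normalized
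Lebesgue measure. For $j\ge n$, the variable $\vartheta_j$ on $Q$ is uniform
on $[0,2\pi]$ and independent of all the other $\vartheta_l$. If
$0<r\le2^{1-n}$, then $\chi(2^jr)=1$ for some $j\ge n$. Therefore
\begin{equation}\label{unif}
\text{for $0<|z|\le2^{1-n}$, the map $Q\ni x\mapsto\Theta_x(z)$ is uniform
on the circle of radius $|z|$.}
\end{equation}

Step 3. Suppose that $u$ is a solution, and let $F_0=F(\cdot,u)+u$. The
process $e^{-t}u(X_t)+\int_0^te^{-r}F_0(X_r)\,dr$ is a local martingale of
class (D), so $u=R_1F_0$ a.e. Thus $u$ is essentially bounded. Since
$R_1=(2-K)^{-1}$, the function $c=Ku$ equals $u-F(\cdot,u)$ a.e. This means
that, a.e.,
\begin{equation}\label{eqs}
u=\tfrac12c\ \text{ off }B,\qquad
Z(u)=u-\sigma(u)=\tfrac12\Theta_x(c)\ \text{ on }B.
\end{equation}
Hence $\|u\|_\infty\le\frac12\|u\|_\infty+1$, so $c\in\mathcal C$ and
$|c|\le2$. Iterating $u=\1_Bu+\frac12\1_{B^c}Ku$ shows that
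$u\in L^2(\BR^d)$. Since $0\le\hat J\le1$,
\[
\|c\|_2^2\le\re\int\bar c\,u\,dx
\le\tfrac12\|c\|_2^2+\re\int_B\bar c\,\sigma(u)\,dx.
\]
Therefore
\begin{equation}\label{en}
\tfrac12\|c\|_2^2\le\re\int_B\bar c\,\sigma(u)\,dx.
\end{equation}

Suppose first that $c=0$ on $B$. Then $c=0$ everywhere by \eqref{en}. So $u$
vanishes off $B$ and $\hat J\hat u=0$. Since $\hat J>0$ near the origin and
$\hat u$ is analytic, $u=0$ a.e. This contradicts \eqref{eqs}, because
$Z(0)\ne0$.

Otherwise $2^{-n}<\sup_B|c|\le2^{1-n}$ for some $n\ge0$. Write
$\omega=\omega(k_n)$. Let $Q\subset B$ be a dyadic cube of side $2^{-k_n}$,
and let $z$ be a value of $c$ on $Q$. On $Q$ we have
$|\Theta_x(c(x))-\Theta_x(z)|\le L\omega$. By \eqref{sig} and \eqref{eqs},
\[
\sigma(u(x))=\sgn\re\Theta_x(z)\quad\text{for a.e.\ $x\in Q$ with }
|\re\Theta_x(z)|>L\omega.
\]
If $z\ne0$, then by \eqref{unif} this sign has mean zero on $Q$, and the
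excluded points fill a proportion at most $L\omega/|z|$ of $Q$. So the mean
of $\bar z\sigma(u)$ over $Q$ has modulus at most $2L\omega$. This is also
true if $z=0$. Since $|c-z|\le\omega$ on $Q$, summing over the cubes and
using \eqref{en} gives
\[
\eta_n/2\le\tfrac12\|c\|_2^2\le(1+2L)\omega<\eta_n/2,
\]
a contradiction.
\end{proof}

\section{Countable systems and the compactness property}\label{s5}

In this section we assume one of the following.
\begin{enumerate}
\item[(S)] $\BX$ is $m$-symmetric, transient and irreducible (every
$m$-invariant set is null or conull).
\item[(K)] $\BX$ arises by killing, at a constant rate $\lambda>0$, a
conservative right process for which $m$ is an ergodic invariant
probability.
\end{enumerate}
Under (S), take a Borel $g_0>0$ with $Rg_0<\infty$ q.e., and then a Borel
$g$ with $0<g\le g_0\wedge1$ and $\int gRg_0\,dm<\infty$. Under (K), take
$g=\lambda$. After deleting an $m$-polar set, $r=Rg$ is finite and strictly
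positive. Put
\[
Pf=\frac{R(gf)}{r},\qquad Q=I-P,\qquad\pi=\frac{gr\cdot m}{\int gr\,dm}.
\]
Then $P$ is a Markov kernel with invariant probability $\pi\sim m$. Below,
$\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\pi)$,
$\|\cdot\|_1$ refers to $L^1(\pi)$, and $E(\cdot|\GG)$ is conditional
expectation under $\pi$. Let $\BB$ be the unit ball of $L^\infty(\pi)$. Fix
increasing finite $\sigma$-fields $\HH_n$, $n\ge0$, that generate the Borel
$\sigma$-field.

Under (S), $P$ is a positive semidefinite contraction. Under (K), it is a
normalized resolvent of a contraction semigroup. In both cases
$\|Pf\|^2\le\langle Pf,f\rangle$, that is,
$\|Pf\|^2+\|Qf\|^2\le\|f\|^2$. Apply this to $f,Pf,\dots,P^jf$ and add. Since
$\|QP^if\|$ is nonincreasing in $i$, we get the first of the following
bounds, and the second follows by symmetry:
\begin{equation}\label{pq}
\|QP^j\|\le j^{-1/2},\qquad\|PQ^j\|\le j^{-1/2}.
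\end{equation}
Define a seminorm by
\[
[f]^2=\iint|f(x)-f(y)|^2P(x,dy)\,\pi(dx)=2\langle f,Qf\rangle.
\]
For $f,f'\in\BB$ and Lipschitz $\phi$, we have $[ff']\le[f]+[f']$ and
$[\phi(f)]\le\mathrm{Lip}(\phi)[f]$. By Jensen's inequality and \eqref{pq},
\begin{equation}\label{semi}
\|f-P^jf\|\le j\|Qf\|\le j[f],\qquad[P^jf]^2\le2j^{-1/2}\qquad(f\in\BB).
\end{equation}
If $Qf=0$, then $[f]=0$, so the level sets of $f$ are invariant and $f$ is
constant.

\begin{lm}\label{mix}
For every finite $\sigma$-field $\GG$ and every $\delta>0$ there is $\eta>0$
such that $\|E(f|\GG)-\pi(f)\|_1\le\delta$ whenever $f\in\BB$ and
$[f]\le\eta$.
\end{lm}

\begin{proof}
The range of $Q^*$ is dense among the functions of mean zero. Given an atom
$D$ of $\GG$ and $\varepsilon>0$, choose $k$ with
$\|\1_D-\pi(D)-Q^*k\|\le\varepsilon$. Then
$|\langle f,\1_D-\pi(D)\rangle|\le\varepsilon+\|k\|[f]$. Now sum over the
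atoms.
\end{proof}

Call a map $\Psi$ of $a=(a_n)_{n\ge0}\in\BB^{\mathbb N}$ \emph{elementary}
if it is built from finitely many $a_n$ and finitely many fixed bounded
Borel functions by finitely many applications of $P$ and of continuous
functions of several real variables. As before, $T(s)=(-1)\vee(s\wedge1)$.

\begin{lm}\label{net}
Let $\Psi_n$, $n\ge0$, be elementary, and suppose that the equations
\begin{equation}\label{el}
a_n=T\big(P\Psi_n(a)\big)\quad\text{a.e.},\qquad n\ge0,
\end{equation}
have no solution in $\BB^{\mathbb N}$. Then there is
$F:E\times\ell^2\to\ell^2$ such that $|F|\le g$, each $f_i(x,\cdot)$ is a
continuous function of finitely many coordinates, and $-Au=F(x,u)$ has no
solution.
\end{lm}

\begin{proof}
Number all occurrences of $P$ in the expressions $P\Psi_n$ by
$i=1,2,\dots$, and introduce an unknown $w_i$ for the value of the $i$th
occurrence. Read $a_n$ as $T(w_i)$, where $i$ is the outermost occurrence in
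$P\Psi_n$. The argument of the $i$th occurrence then has the form
$G_i(x,w)$, which is Borel in $x$ and continuous in finitely many $w_j$. In
the original expression this argument is bounded by a constant $M_i\ge1$,
uniformly in $a$. Truncate $G_i$ at $\pm M_i$. By induction on the depth of
the expressions, any a.e.\ solution of $w_i=PG_i(\cdot,w)$, $i\ge1$, gives a
solution of \eqref{el}.

Let $\varepsilon_i=2^{-i}/M_i$ and
\[
f_i(x,y)=\varepsilon_ig(x)\,
G_i\Big(x,\Big(\frac{y_j}{\varepsilon_jr(x)}\Big)_{j\ge1}\Big).
\]
Then $|F|\le g$. Suppose that $u$ solves $-Au=F(x,u)$. Since $Rg<\infty$,
the local martingales in (b) are of class (D). By (a),
$u_i=Rf_i(\cdot,u)$ a.e. So $w_i=u_i/(\varepsilon_ir)$ satisfies
$w_i=PG_i(\cdot,w)$, a contradiction.
\end{proof}

We now distinguish two cases, according to whether
\begin{equation}\label{U}
\lim_{j\to\infty}\ \sup_{f\in\BB}\|P^jf-\pi(f)\|=0.
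\end{equation}

\begin{lm}\label{case1}
If \eqref{U} fails, then some system \eqref{el} has no solution.
\end{lm}

\begin{proof}
Step 1. A \emph{sign} is a function with values $\pm1$. We claim that there
are signs $\xi$ with both $[\xi]$ and $|\pi(\xi)|$ arbitrarily small. By
\eqref{semi} and the failure of \eqref{U}, there are $c\in(0,1]$ and
functions $k\in\BB$ with $\Var k\ge c^2$ and $[k]$ arbitrarily small. Let
$\sigma_s=2\1_{\{k>s\}}-1$. By Fubini's theorem,
\[
\int_{-1}^1[\sigma_s]^2\,ds\le4[k],\qquad
\int_{-1}^1\Var\sigma_s\,ds=2\iint|k(x)-k(y)|\,\pi(dx)\pi(dy)\ge2c^2.
\]
So $\Var\sigma_s\ge c^2/2$ on a set of $s$ of length at least $c^2$. For some
$s$ in this set, $[\sigma_s]^2\le4[k]/c^2$. Thus there are signs of
arbitrarily small seminorm whose means have modulus at most
$\beta=(1-c^2/2)^{1/2}<1$. By Lemma \ref{mix}, we can choose $l$ such signs
one after another so that their product has arbitrarily small seminorm and a
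mean of modulus at most $2\beta^l$. This proves the claim.

Step 2. Let $\delta=1/20$ and $\delta_n=2^{-n}\delta$. Put
$\theta(s)=\min\{1,(1+3s)/2\}$ for $s\in[-1,1]$. Let $\mathcal L$ be the set
of $3$-Lipschitz maps of $[-1,1]$ into itself. Start with $j_0=1$ and
$\GG_0=\HH_0$. Given $j_n$ and $\GG_n$, use Step 1 and Lemma \ref{mix} to
choose a sign $\xi_n$ with
\[
j_n[\xi_n]\le\delta_n/2,\qquad\|E(\xi_n|\GG_n)\|_1\le\delta_n/2.
\]
Let $\GG_{n+1}$ be generated by $\GG_n$, $\HH_{n+1}$ and $\xi_n$. By
\eqref{semi} and Lemma \ref{mix}, choose $j_{n+1}$ so large that, for all
$f\in P^{j_{n+1}}\BB$ and $\phi\in\mathcal L$,
\[
j_n[\phi(f)]\le\delta_n/2,\qquad
\|E(\phi(f)|\GG_{n+1})-\pi(\phi(f))\|_1\le\delta_n/2.
\]
Consider the system
\[
a_n=P^{j_n}\big(\xi_n\theta(a_{n+1})\big),\qquad n\ge0,
\]
which has the form \eqref{el}. Suppose that it has a solution, and put
$b_n=\theta(a_n)$. By \eqref{semi} and the choices above,
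\begin{equation}\label{ch}
\|a_n-\xi_nb_{n+1}\|_1\le\delta_n,\qquad
\|E(\xi_n\phi(a_{n+1})|\GG_n)\|_1\le\delta_n\quad(\phi\in\mathcal L).
\end{equation}

Step 3. Let $\psi=1-|\theta|$, with even part $\psi_e$ and odd part
$\psi_o$. The sum $\psi(s)+\psi(-s)$ equals $1$ for $0\le s\le1/3$, and
equals $\frac32(1-s)$ for $1/3\le s\le1$. Hence
$\psi_e(s)\le\frac34(1-|s|)$. Also, $\psi$ is $\frac32$-Lipschitz and
$\psi_o\circ\theta\in\mathcal L$. Put
$p_n=\pi(1-|b_n|)=\pi(\psi(a_n))$. By \eqref{ch},
\[
p_n\le\pi(\psi_e(b_{n+1}))+\pi(\xi_n\psi_o(b_{n+1}))+\tfrac32\delta_n
\le\tfrac34p_{n+1}+\tfrac52\delta_n.
\]
Since $p_n\le1$, iteration gives $p_n\le4\delta_n$.

Next, $|\theta(s)-s|\le1-|s|$, so
\[
\|b_n-a_n\|_1\le\pi(1-|a_n|)\le p_{n+1}+\delta_n\le3\delta_n.
\]
Thus $\|b_n-\xi_nb_{n+1}\|_1\le4\delta_n$, and summing,
\[
\|b_0-\xi_0\cdots\xi_nb_{n+1}\|_1\le8\delta.
\]
The product $\xi_0\cdots\xi_{n-1}$ is $\GG_n$-measurable. So \eqref{ch} with
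$\phi=\theta$ gives $\|E(b_0|\GG_n)\|_1\le8\delta+\delta_n$. Letting
$n\to\infty$, we get $\|b_0\|_1\le8\delta$. But
$\|b_0\|_1=1-p_0\ge1-4\delta$, which contradicts $\delta=1/20$.
\end{proof}

\begin{lm}\label{case2}
If \eqref{U} holds and {\rm(C)} fails, then some system \eqref{el} has no
solution.
\end{lm}

\begin{proof}
Step 1. The set $P\BB$ is not relatively compact in $L^2(\pi)$. Indeed,
suppose it were, and let $0\le f_n\le1$ and $f_n^k=f_n\wedge kg$. Along a
subsequence, $Rf_n^k$ would converge a.e.\ for every $k$. By dominated
convergence, so would $R_1f_n^k=Rf_n^k-R_1Rf_n^k$. Since
$|R_1f_n-R_1f_n^k|\le R_1(1-kg)^+\downarrow0$, (C) would follow.

Subtracting a weak limit and halving, we find $c>0$ and a weakly null
sequence $\gamma_n\in P\BB$ with $\|\gamma_n\|\ge c$. After passing to a
subsequence, we may assume that
$|\langle\gamma_n,\gamma_{n+1}\rangle|\le c^2/8$ and
$\|E(\gamma_n|\HH_n)\|\le c/4$. Put $d_n(f)=\|f-E(f|\HH_n)\|$. Then
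$d_n(f)\downarrow0$ for each $f$, while
\begin{equation}\label{ray}
d_n\big(t\gamma_n+(1-t)\gamma_{n+1}\big)\ge c/2,\qquad0\le t\le1.
\end{equation}

Step 2. Fix $0<s_0<s_1<\dots<c/4$ and $\delta_n=4^{-n}c/50$. Let
$\chi_n:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,s_n]$ and
equal to $0$ on $[s_{n+1},\infty)$. The number $\chi_n(d_n(f))$ is a
continuous $[0,1]$-valued function of the finitely many integrals $\pi(f^2)$
and $\pi(f\1_D)$, where $D$ runs over the atoms of $\HH_n$. Replace $\pi$ by
$P^j$ in these integrals. By \eqref{U} and uniform continuity, for large $j$
this gives an elementary map $\Lambda_n$ with
\[
0\le\Lambda_n(f)\le1,\qquad
\|\Lambda_n(f)-\chi_n(d_n(f))\|\le\delta_n\qquad(f\in\BB).
\]
Let $W_n=I-Q^{l_n}=P\sum_{i<l_n}Q^i$, where $l_n\ge\delta_n^{-2}$. Then
$\|W_n\|\le2$, and by \eqref{pq}, $\|W_nz-z\|\le\delta_n$ for $z\in P\BB$.
Consider the following system of the form \eqref{el}:
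\[
a_n=T\Big(W_n\big(\Lambda_n(a_0)\gamma_n+(1-\Lambda_n(a_0))a_{n+1}\big)\Big),
\qquad n\ge0.
\]

Step 3. Suppose that it has a solution, and put $t_n=\chi_n(d_n(a_0))$. The
map $T$ is a contraction that fixes the elements of $\BB$. Hence
\begin{equation}\label{step}
\|a_n-z\|\le2\|t_n\gamma_n+(1-t_n)a_{n+1}-z\|+5\delta_n,\qquad z\in P\BB.
\end{equation}
Since $d_n(a_0)\to0$, there is a first index $k$ with $t_k>0$. Then
$d_{k+1}(a_0)\le d_k(a_0)<s_{k+1}$, so $t_{k+1}=1$. Let
$\gamma=t_k\gamma_k+(1-t_k)\gamma_{k+1}\in P\BB$. Apply \eqref{step} with
$n=k+1$ and $z=\gamma_{k+1}$. Then apply it with $z=\gamma$ for
$n=k,k-1,\dots,0$, recalling that $t_n=0$ for $n<k$. We obtain
\[
\|a_0-\gamma\|\le5\sum_{n\le k+1}2^n\delta_n\le c/5.
\]
By \eqref{ray}, $d_k(a_0)\ge c/2-c/5>s_{k+1}$. This contradicts $t_k>0$.
\end{proof}

\begin{tw}\label{conv}
Assume {\rm(S)} or {\rm(K)}. The following are equivalent.
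\begin{enumerate}[\rm(1)]
\item $R_1$ is order compact on $L^1(E;m)$, that is, {\rm(C)} holds.
\item For every $N\le\infty$ and all data satisfying {\rm(H1)--(H4)},
the system \eqref{sys} has a solution.
\item $-Au=F(x,u)$ has a solution for every Borel
$F:E\times\ell^2\to\ell^2$ such that $|F|\le g$ and each $f_i(x,\cdot)$ is
a continuous function of finitely many coordinates.
\end{enumerate}
\end{tw}

\begin{proof}
Theorem \ref{main} shows that (1) implies (2). The maps in (3) satisfy
(H2)--(H4) with $G=g$, so (2) implies (3). If (1) fails, then Lemma
\ref{case1} or Lemma \ref{case2} applies, and (3) fails by Lemma \ref{net}.
\end{proof}

\section{Applications}\label{s6}

\begin{prz}\label{ex1}
Let $\BX$ be a possibly killed L\'evy process on $\BR^d$ whose exponent
satisfies $|\psi(\xi)|\to\infty$ as $|\xi|\to\infty$. Let $m$ be the
Lebesgue measure. Then (C) holds. Indeed, let $0\le f_n\le1$ converge
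weakly$^*$ to $f$, and let $D$ be a ball. The Fourier transforms of
$\1_D(f_n-f)$ tend to $0$ pointwise and are bounded in $L^2\cap L^\infty$.
The multiplier $1/(1+\psi)$ vanishes at infinity, so
$R_1(\1_D(f_n-f))\to0$ in $L^2$. Finally, $R_1\1_{D^c}\downarrow0$ as
$D\uparrow\BR^d$.

Thus Theorem \ref{main} applies without the power growth of $\re\psi$
assumed in the corresponding example of \cite{K}.
\end{prz}

\begin{wn}
Let $\varphi$ be a nonconstant Bernstein function such that
$A=-\varphi(-\Delta)$ is transient on $\BR^d$. Let $2\le N\le\infty$. Then
\eqref{sys} is solvable for all data satisfying {\rm(H1)--(H4)} iff
$\varphi$ is unbounded.
\end{wn}

\begin{proof}
If $\varphi$ is unbounded, use Example \ref{ex1}. (For finite $N$ this
direction also follows from \cite{K}.) If $\varphi$ is bounded, then
$\varphi(s)=a+\int(1-e^{-st})\,\nu(dt)$ for a finite nonzero measure $\nu$
on $(0,\infty)$. Hence $Au=\varphi(\infty)(J*u-u)$, where $J$ is a mixture
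of heat kernels with $0<\int J\le1$ and $\hat J>0$. Take $F$ from Theorem
\ref{two}, multiply it by $\varphi(\infty)$, and put $f_i=0$ for $i\ge3$.
\end{proof}

\begin{prz}\label{ex2}
Let $E=(\BR/2\pi\mathbb Z)^{\{0,1,2,\dots\}}$ with Haar measure $m$, and let
\[
A=\partial_0+\sum_{j\ge1}c_j\partial_j^2-1,\qquad c_j=\log\log(j+2).
\]
The characters are eigenfunctions of $-A$, with eigenvalues
$1-ik_0+\sum_jc_jk_j^2$. Only finitely many of them lie in a bounded set.
So $R_1$ is compact on $L^2(E;m)$, (C) holds, and Theorem \ref{main}
applies.

Neither theorem of \cite{K} does. The eigenvalues $1-ik_0$ violate the
sector condition, so $A$ does not come from a semi-Dirichlet form on
$L^2(E;m)$. To see that (L) fails, let
\[
D=\Big\{x:\ n^{-3/4}\sum_{j=1}^n\cos x_j\to\infty\Big\}.
\]
Given $t<\zeta$, the variables $\cos X^j_t$ are independent under $P_0$,
with means $(\log(j+2))^{-t}$. By Kolmogorov's strong law, $X_t\in D$ a.s.\
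on $\{t<\zeta\}$, whereas $m(D)=0$. For any $\sigma$-finite measure $\nu$,
Fubini's theorem gives $x$ with $\nu(D+x)=0$. But $R_1\1_{D+x}(x)>0$, so
$\nu$ is not a reference measure.
\end{prz}

\begin{prz}\label{ex3}
Let $E=[0,1]$ with Lebesgue measure, and let $Au=\int_0^1u\,dx-2u$. Then (S)
holds. Since $R_1f=\frac13f+\frac16\int f$, property (C) fails. By Theorem
\ref{conv}, some countable system has no solution.

Nevertheless, every finite system is solvable. Here null sets are $m$-polar
and $Rf=\frac12f+\frac12\int f$. So (H1) and (H4) say that $\mu=k\cdot m$
and $k,G\in L^1$. For $c\in\BR^N$ put
\[
\Gamma(x,c)=\{y\in\BR^N:\ 2y-F(x,y)=k(x)+c\}.
\]
By \eqref{sign} and Brouwer's theorem, for a.e.\ $x$ these sets are nonempty
and compact, and their elements satisfy $2|y|\le G(x)+|k(x)|+|c|$. Their
graph in $c$ is closed.

Aumann \cite{Au} showed that, over a nonatomic space, the integral of a
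measurable, integrably bounded correspondence with nonempty compact values
in $\BR^N$ is nonempty, convex and compact, and that integration preserves
upper semicontinuity in a parameter. The map
$c\mapsto\int\Gamma(x,c)\,dx$ sends the ball of radius $\int(G+|k|)\,dx$
into itself. By Kakutani's theorem, there are $c$ and an integrable
selection $u(x)\in\Gamma(x,c)$ with $\int u=c$. Then $F(\cdot,u)\in L^1$ and
$u=R(F(\cdot,u)+k)$ a.e., so a version of $u$ solves \eqref{sys}.
\end{prz}

\end{document}
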